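\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb, tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Segments that spin independently]{Bounding the length of segments that spin independently}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A configuration of $n$ disjoint, labeled, oriented segments of length $r$ in the unit disk determines $n$ directions, and so a point of the torus $(S^1)^n$.  Alpert proved that the fundamental class of the torus pulls back to zero on the space of these configurations for some $r < 1$ and all large $n$.  We give a short proof by writing down a homotopy from the angle map to a map that misses a point.  The proof works whenever $r \geq 6/k$ and $n > k^3$ for a positive integer $k$, so it also answers Alpert's question of whether the critical length tends to zero.
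\end{abstract}
\maketitle

\section{Introduction}

This paper gives a simpler proof of a theorem of Alpert~\cite{Alpert17} about turning many segments at once inside the unit disk.  We start with the elementary form of the problem, and leave the cohomological form to Section~\ref{background}.

Suppose that we are handed $n$ directions and must place $n$ disjoint segments of length $r$ in the disk, one pointing in each direction.  If the placement can be chosen to depend continuously on the directions, then the segments are said to \textbf{\emph{spin independently}}.  For example, when $r$ is a small multiple of $\frac{1}{\sqrt{n}}$, each segment can be given a small disk of its own to turn in.  The problem is to show that much longer segments cannot spin independently.  It is the continuity that matters, because for $r < 1$ any single list of directions can be realized by laying the segments along, or very near, radii of the disk.

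Alpert showed that some length less than $1$ becomes impossible once $n$ is large.  That proof uses the Lusternik--Schnirelmann theorem to delete finitely many points from the disk, arranges the deleted points in three strips so that they trap vertical segments away from the center, and then uses the Lusternik--Schnirelmann theorem again to force two segments to cross.  Later papers such as~\cite{AKM21} and~\cite{Ramsey23} concern disks rather than segments, and we know of no other proof.

The idea here is that two disjoint segments lying side by side can differ much in slope only if there is much area between them.  We give each segment a number that measures the area to its left, and we ask that its slope be a steep zigzag function of that number.  If the segments could spin independently, some configuration would meet all $n$ requests.  But by the pigeonhole principle, two of its segments would lie side by side and use the same linear piece of the zigzag, and there is not enough area between them for that.  This argument rules out every positive length, for large enough $n$.

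Section~\ref{background} states the theorems.  Section~\ref{order} constructs the area functions, and Section~\ref{zigzag} uses them to finish the proof.

\section{Background information about segments}\label{background}

We follow the setup of~\cite{Alpert17}, and cite its statements by their numbers in the arXiv version.  The space $\Seg_{n, r}$ consists of all $n$--tuples $(s_1, \ldots, s_n)$ of pairwise disjoint, oriented, closed segments of length $r$ in the unit disk, topologized by their endpoints.  We write the direction of $s_i$ as $(\sin \theta_i, \cos \theta_i)$ with $\theta_i \in S^1 = \mathbb{R}/2\pi\mathbb{Z}$, so that angle $0$ points straight up.  The \textbf{\emph{angle map}} is
\[\alpha_{n, r} = (\theta_1, \ldots, \theta_n) \co \Seg_{n, r} \rightarrow (S^1)^n,\]
and spinning independently means that this map has a continuous section.

Let $\omega_{n, r} \in H^n(\Seg_{n, r})$ be the pullback by $\alpha_{n, r}$ of the fundamental cohomology class of $(S^1)^n$.  If there is a section, then $\omega_{n, r} \neq 0$.  The \textbf{\emph{critical length}} $r_{\crit}(n)$ is the supremum of those $r$ for which $\omega_{n, r} \neq 0$.  Shrinking the segments about their midpoints preserves their angles, so $\omega_{n, r} \neq 0$ for all $r < r_{\crit}(n)$.  The same shrinking shows that $r_{\crit}(n)$ is unchanged if we use open segments instead of closed ones.

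\begin{theorem}[{\cite[Theorem 12]{Alpert17}}]\label{alpert}
The critical lengths satisfy
\[\lim_{n \rightarrow \infty} r_{\crit}(n) < 1.\]
\end{theorem}

We prove it in the following stronger form.

\begin{theorem}\label{main}
Let $k$ be a positive integer, and suppose that $n > k^3$ and $r \geq \frac{6}{k}$.  Then $\alpha_{n, r}$ is homotopic to a map that is not surjective.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{alpert} from Theorem~\ref{main}]
The complement of a point in $(S^1)^n$ has no cohomology in degree $n$, so Theorem~\ref{main} gives $\omega_{n, r} = 0$.  Thus $r_{\crit}(n) \leq \frac{6}{k}$ for all $n > k^3$, and the limit is $0$.
\end{proof}

Missing a point of the torus is also how Alpert shows that classes vanish on disk configuration spaces~\cite[Theorem 3]{Alpert17}.  As that paper points out, the angle map for segments is surjective when $r < 1$, which is why a homotopy is needed first.

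\section{Ordering segments by area}\label{order}

In this section $n$ and $r$ are arbitrary.  For two different segments of a configuration, we write $s_i \prec s_j$ if some point of $s_i$ is to the left of some point of $s_j$ on the same horizontal line.  We say that a linear order on the labels $1, \ldots, n$ is \textbf{\emph{compatible}} with the configuration if $i$ comes before $j$ whenever $s_i \prec s_j$.

The first lemma is the well-known fact that disjoint convex sets in the plane can be slid away one at a time in a common direction; see Guibas and Yao~\cite{Guibas80}.  We include the standard proof.

\begin{lemma}\label{acyclic}
Every configuration has a compatible order.
\end{lemma}

\begin{proof}
We must show that $\prec$ has no cycles.  If $s_i \prec s_j$ and $s_j \prec s_i$, then moving linearly from the pair of points that witnesses the first relation to the pair that witnesses the second, we reach a common point of $s_i$ and $s_j$.  So there is no cycle of length $2$.

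In a shortest cycle, choose a segment $s_j$ whose top is lowest, and let $s_i \prec s_j \prec s_l$ be its neighbors in the cycle.  Each neighbor has a point at the same height as a point of $s_j$, and reaches at least as high as $s_j$, so it meets the horizontal line through the top of $s_j$.  Because there are no cycles of length $2$, the order on this line is $s_i, s_j, s_l$.  Then $s_i \prec s_l$, and omitting $s_j$ gives a shorter cycle.
\end{proof}

If $s_i \prec s_j$, then on each horizontal line that meets both segments, an open interval separates $s_i$ on the left from $s_j$ on the right.  The union of these intervals is the \textbf{\emph{gap}} $G_{ij}$, shown in Figure~\ref{shadows}.  The next lemma gives each segment a coordinate that increases across every gap by at least the area of the gap.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=2.2]
\fill[black!12] (-1,-0.1) -- (-0.6,-0.1) -- (-0.4,0.7) -- (-1,0.7) -- cycle;
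\fill[black!12] (-1,-0.6) -- (-0.25,-0.6) -- (-0.1,0.21) -- (-1,0.21) -- cycle;
\fill[black!35] (-0.213,-0.4) -- (0.5,-0.4) -- (0.262,0.21) -- (-0.1,0.21) -- cycle;
\draw (-1,-1) rectangle (1,1);
\draw[dashed] (0,0) circle (1);
\draw[very thick] (-0.6,-0.1) -- (-0.4,0.7) node[right] {$s_1$};
\draw[very thick] (-0.1,0.21) -- (-0.25,-0.6) node[below] {$s_2$};
\draw[very thick] (0.5,-0.4) -- (0.2,0.37) node[above] {$s_3$};
\node at (0.1,-0.12) {$G_{23}$};
\end{tikzpicture}
\end{center}
\caption{The shadows of $s_1$ and $s_2$ (light) miss the gap $G_{23}$ (dark), and the shadow of $s_3$ covers it.}\label{shadows}
\end{figure}

\begin{lemma}\label{area}
There are continuous functions $t_1, \ldots, t_n \co \Seg_{n, r} \rightarrow [0, 4]$ such that in every configuration with $s_i \prec s_j$, we have
\[t_j - t_i \geq \area(G_{ij}).\]
\end{lemma}

\begin{proof}
The \textbf{\emph{shadow}} of a segment is the set of points of the square $[-1, 1]^2$ that have a point of the segment to their right on the same horizontal line.  For each linear order $\sigma$ on the labels, let $R_i^\sigma$ be the union of the shadows of $s_i$ and of all the segments that come before it in $\sigma$.  The area of $R_i^\sigma$ is at most $4$.  It is a continuous function on $\Seg_{n, r}$, because when configurations converge, the indicator functions of their shadows converge outside finitely many lines.

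Suppose that $\sigma$ is compatible with a configuration in which $s_i \prec s_j$.  Then $R_j^\sigma$ contains both $R_i^\sigma$ and $G_{ij}$.  These two sets are disjoint: any segment $s_l$ whose shadow meets $G_{ij}$ has $s_i \prec s_l$, and so it comes after $s_i$.  Therefore
\[\area(R_j^\sigma) - \area(R_i^\sigma) \geq \area(G_{ij}).\]

It remains to average over $\sigma$.  Each condition $s_i \prec s_j$ is closed in $\Seg_{n, r}$, because the segments are compact and disjoint.  So the set $U_\sigma$ of configurations with which $\sigma$ is compatible is open, and by Lemma~\ref{acyclic} these sets cover $\Seg_{n, r}$.  We choose a partition of unity $\{\varphi_\sigma\}$ subordinate to this cover and put
\[t_i = \sum_\sigma \varphi_\sigma \cdot \area(R_i^\sigma).\]
At each configuration only compatible orders contribute to the sum, so the inequality is preserved.
\end{proof}

\section{Perturbing the angle map}\label{zigzag}

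In this section we subtract from each angle a zigzag function of the corresponding area.  The zigzag is loosely analogous to the rows of closely spaced obstacles in~\cite[Lemma 15]{Alpert17}, but it is spaced by area instead of by horizontal distance, and so it moves with the configuration.

\begin{proof}[Proof of Theorem~\ref{main}]
We cut $[0, 4]$ into $k^2$ equal closed intervals, and let $z \co [0, 4] \rightarrow [-1, 1]$ be linear on each interval, with values alternating between $-1$ and $1$ at the endpoints.  On each interval the slope of $z$ is $\pm \frac{k^2}{2}$.  Using the functions $t_i$ from Lemma~\ref{area}, we define $f_\lambda \co \Seg_{n, r} \rightarrow (S^1)^n$ for $\lambda \in [0, 1]$ by
\[f_\lambda = \bigl(\theta_1 - \lambda \arctan z(t_1),\ \ldots,\ \theta_n - \lambda \arctan z(t_n)\bigr).\]
This is a homotopy starting at $f_0 = \alpha_{n, r}$.  We claim that $f_1$ misses the point $(0, \ldots, 0)$.

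Suppose that some configuration maps to this point.  Then each $s_i$ lies on a line $x = m_i y + b_i$ with $m_i = z(t_i)$.  Because $\abs{m_i} \leq 1$, its top and bottom differ in height by at least $\frac{r}{\sqrt{2}} > \frac{4}{k}$.  So if we cut the square $[-1, 1]^2$ into $k$ horizontal bands of height $\frac{2}{k}$, every segment crosses some band completely.

There are $k$ bands and $k^2$ intervals, and $n > k^3$.  Thus there are two segments $s_i \prec s_j$ that cross the same band and have $t_i$ and $t_j$ in the same interval.  The second property gives
\[\abs{m_j - m_i} = \frac{k^2}{2}\abs{t_j - t_i}.\]
Within the band, the width of $G_{ij}$ is an affine function of $y$ with slope $m_j - m_i$.  It is positive at both edges of the band, so halfway between them it is greater than $\frac{1}{k}\abs{m_j - m_i}$.  The part of $G_{ij}$ in the band is a trapezoid of height $\frac{2}{k}$, so we have
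\[\area(G_{ij}) > \frac{2}{k^2}\abs{m_j - m_i} = \abs{t_j - t_i},\]
contradicting Lemma~\ref{area}.
\end{proof}

\section{Conclusion}

Taking $k = 7$ gives an explicit version of Theorem~\ref{alpert}: we have $r_{\crit}(n) \leq \frac{6}{7}$ for all $n \geq 344$.  Taking $k$ as large as possible gives
\[r_{\crit}(n) \leq \frac{6}{\sqrt[3]{n} - 1}\]
for all $n \geq 2$.  In particular $r_{\crit}(n)$ tends to zero, which answers Question~7 of~\cite{Alpert17}.  It also answers Question~13 there, suggested by Clara L\"oh: infinitely many segments of one positive length cannot spin independently, because then any $n$ of them could.

The lower bound in~\cite[Proposition 11]{Alpert17} is a constant times $\frac{1}{\sqrt{n}}$, and Conjecture~6 of that paper says that this is the true order of $r_{\crit}(n)$.  Our argument does not prove the conjecture.  It uses $k^2$ intervals in each of the $k$ bands, whereas the conjecture would need on the order of $k^2$ pigeonholes in all.

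\begin{question}
Is there a constant $C$ such that $\alpha_{n, r}$ is homotopic to a non-surjective map whenever $nr^2 > C$?
\end{question}

\end{document}
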